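\documentclass[pra,aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Normal modes of polytropic cold atomic traps at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light rescattered inside a magneto-optical trap makes the atoms repel each other like equal charges. The resulting Lane-Emden equilibria range from a thermal cloud to a uniform ball, but their oscillation spectra are known explicitly only at these two ends. We establish the structure of the spectrum along the whole crossover, for every polytropic exponent $\gamma\ge1$. In each multipole order, all modes except the lowest lie strictly above the plasma frequency, and this threshold is optimal. The lowest nonradial modes are nodeless and their frequencies increase strictly with the multipole order. The first excitation above the centre-of-mass motion is therefore always the quadrupole. We also enclose the surface frequencies between explicit functionals of the density profile, and derive their thermal shift in large clouds with a controlled remainder.
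\end{abstract}

\maketitle

{\it Introduction}. In a well-filled magneto-optical trap (MOT), photons scattered by one atom are reabsorbed by others. The resulting repulsion has the Coulomb form \cite{walker}, so the cloud behaves as a trapped one-component plasma \cite{mendonca}. Ter\c{c}as and Mendon\c{c}a \cite{TM} combined this force with a polytropic pressure of exponent $\gamma$. They obtained a generalized Lane-Emden equation, whose solutions have since been fitted to measured profiles \cite{rodrigues,ghosh}. They also computed the normal modes in the two extreme regimes. If $\omega_0$ is the trap frequency, $\ell$ the multipole order and $j$ the radial order, a temperature-limited cloud has
\begin{equation}
\omega_{j\ell}^2=\omega_0^2\left\{\ell+2j\left[1+(\gamma-1)(j+\ell+1/2)\right]\right\}.
\label{thermal}
\end{equation}
A cloud dominated by multiple scattering has instead the Mie surface modes, $\omega_{0\ell}^2=3\ell\omega_0^2/(2\ell+1)$, and bulk modes at the plasma frequency $\omega_p=\sqrt3\,\omega_0$.

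Between these regimes the nonradial problem is of fourth order, and much less is known. A scaling ansatz describes the breathing mode \cite{olivetti}, and pressure corrections to the cold-fluid modes of non-neutral plasmas have been studied by Dubin \cite{dubin96,dubin05}. The strongest rigorous results we know of are due to Li \cite{li}, who treated the overdamped isothermal problem, which has the same eigenvalues. In our notation, Li proved that the centre-of-mass mode is the lowest at any coupling, bounded the next level from below in terms of the central density, and obtained $\omega_{0\ell}^2\ge3\ell\omega_0^2/(2\ell+1)$. Li also stressed that the usual argument for monotonicity in $\ell$ fails for a repulsive force, and reported numerical evidence that the second level is quadrupolar. This leaves open how the modes are ordered. It also leaves open whether the soft edge of the cloud binds further modes below $\omega_p$, as the edge of the electron gas does in a metal \cite{bennett,tsuei}.

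In this work, we settle both questions for all $\gamma\ge1$ and all couplings. We first prove that no multipole order contains more than one mode at or below $\omega_p$. We then show that the surface frequencies increase strictly with $\ell$, which proves Li's numerical observation in three dimensions. Finally, we use the first result to bound the error of the sum-rule estimate for the surface modes, and obtain their frequencies in large traps.

\medskip
{\it Polytropic hydrodynamics and equilibrium}. We adopt the model of Ref.~\cite{TM},
\begin{equation}
\partial_tn+\bm\nabla\cdot(n\mathbf V)=0,\qquad
M(\partial_t+\mathbf V\cdot\bm\nabla)\mathbf V=-\frac{\bm\nabla P}{n}-M\omega_0^2\mathbf r+\mathbf F_c,\qquad
\bm\nabla\cdot\mathbf F_c=Qn .
\label{fluid}
\end{equation}
Here $P=Cn^\gamma$, $M$ is the atomic mass, and $Q>0$ measures the strength of the curl-free force $\mathbf F_c$. We measure densities in units of $n_c=3M\omega_0^2/Q$, frequencies in units of $\omega_0$, and lengths in units of $(Cn_c^{\gamma-1}/M\omega_0^2)^{1/2}$. The plasma frequency, defined with the density $n_c$, is then $\sqrt3$.

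Let $\rho(r)$ be the equilibrium density and $c^2=\gamma\rho^{\gamma-1}$ the squared sound speed. The balance of forces reads
\begin{equation}
c^2\rho'=-ra\rho,\qquad a(r)=1-\frac3{r^3}\int_0^r\rho s^2ds ,
\label{equil}
\end{equation}
so that $a$ is the fraction of the trapping force not cancelled by multiple scattering. This is the integrated form of the generalized Lane-Emden equation $\gamma r^{-2}(r^2\rho^{\gamma-2}\rho')'=3(\rho-1)$. Its regular solutions are labelled by the coupling parameter $\Gamma=\rho(0)$. Finite clouds have $0<\Gamma<1$, and the temperature-limited and multiple-scattering regimes are $\Gamma\to0$ and $\Gamma\to1$.

The density decreases as long as $a>0$, and a decreasing density makes $a$ increase. Hence, up to the edge $r_*$ of the cloud,
\begin{equation}
\rho'<0,\qquad a'>0,\qquad 1-\Gamma<a<1,\qquad (c^2)'=-(\gamma-1)ra\le0 .
\label{signs}
\end{equation}
For $\gamma>1$ the edge is finite, and $c^2$ lies between two positive multiples of $r_*^2-r^2$. For $\gamma=1$ we have $r_*=\infty$, and $\rho$ lies between two positive multiples of $e^{-r^2/2}$. Differentiating $a$, we get
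\begin{equation}
ra'=3(1-a-\rho),\qquad (r^4a')'=-3r^3\rho' .
\label{aeq}
\end{equation}
Together with Eq.~(\ref{equil}), this gives for any exponent $\mu$
\begin{equation}
\left(\frac{a'}{\rho r^{\mu}}\right)'=\frac1{\rho r^\mu}\left[\frac{3a(1-a)}{c^2}-(\mu+4)\frac{a'}r\right].
\label{key}
\end{equation}

\medskip
{\it Normal modes}. An oscillation of nonzero frequency has an irrotational displacement $\bm\nabla\psi$. Its density perturbation $\sigma$ obeys
\begin{equation}
\sigma=-\bm\nabla\cdot(\rho\bm\nabla\psi),\qquad \omega^2\psi=\frac{c^2\sigma}\rho+3\chi,\qquad -\nabla^2\chi=\sigma ,
\label{lin}
\end{equation}
with $\chi\to0$ at infinity. The values of $\omega^2$ are the min-max values of the ratio $E/K$, where
\begin{equation}
E=\int\left(\frac{c^2\sigma^2}\rho+3\sigma\chi\right)d^3r,\qquad
K=\sup_\psi\int\left(2\sigma\psi-\rho|\bm\nabla\psi|^2\right)d^3r .
\label{forms}
\end{equation}
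Admissible perturbations are supported in the cloud, have zero integral and have finite $E$. The supremum is over smooth $\psi$ of compact support in space, so the edge is free.

Since $\rho<1$, we have $0\le\int\sigma\chi\,d^3r\le K$. Moreover, $K$ and the pressure part of $E$ are bounded above and below by multiples of the same quantities for a non-interacting cloud, whose spectrum is Eq.~(\ref{thermal}). The spectrum is therefore discrete. By elliptic regularity, the modes are smooth inside the cloud.

From now on, each perturbation is a radial function times a real normalized spherical harmonic $Y$ of order $\ell$, and integrals are over $r$. We label the frequencies $\omega_{j\ell}$ in increasing order, starting from $j=0$ if $\ell\ge1$ and from $j=1$ if $\ell=0$. We call $\sigma$ {\it screened} if its multipole moment $\int\sigma r^{\ell+2}dr$ vanishes. This is one linear condition, which for $\ell=0$ is just the conservation of atoms.

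We integrate by parts for {\it test functions}, namely smooth $\sigma$ supported in a compact part of $(0,r_*)$. These are dense, and screened test functions are dense among screened perturbations. The quadratic forms below are bounded by multiples of $E$, so the resulting relations hold in general.

Let us set
\begin{equation}
\alpha=\frac\ell{2\ell+1},\qquad\beta=\frac{\ell+1}{2\ell+1},\qquad
p_f=f'+\frac{\ell+1}rf,\qquad q_f=f'-\frac\ell rf .
\end{equation}
The angular integral of $|\bm\nabla(fY)|^2$ is $\alpha p_f^2+\beta q_f^2$, and
\begin{equation}
r^2(p_f^2-q_f^2)=(2\ell+1)(rf^2)' .
\label{pq}
\end{equation}
In particular, $\int\sigma\chi r^2dr=\int p_\chi^2r^2dr=\int q_\chi^2r^2dr$. Poisson's equation can be integrated once in two ways. With $X=r^{\ell+1}\chi$, we define $v$, $Z$ and $z$ by
\begin{equation}
\rho v=r^{1-\ell}p_\chi=\frac{X'}{r^{2\ell}}=\int_r^{r_*}\sigma s^{1-\ell}ds,\qquad
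Z=\rho r^{2\ell+3}z=r^{\ell+2}q_\chi=-\int_0^r\sigma s^{\ell+2}ds .
\label{vz}
\end{equation}
For a screened test function, $X$ and $Z$ both vanish near the edge.

We now use the ground-state transform
\begin{equation}
\int w\,[(gf)']^2dr=\int wg^2f'^2dr-\int(wg')'gf^2dr .
\label{gst}
\end{equation}
First take $w=c^2r^{2\ell}/\rho$, $g=\rho$ and $f=v$, for which $wg'=-ar^{2\ell+1}$. Adding the Coulomb energy and using Eq.~(\ref{aeq}), we find for $\ell\ge1$
\begin{equation}
E=\int\rho r^{2\ell}\left\{c^2v'^2+\left[3+2(\ell-1)a\right]v^2\right\}dr .
\label{P}
\end{equation}
This is a polytropic version of the transform used by Li \cite{li}. Next take $w=c^2r^{-2\ell-2}/\rho$, $g=\rho r^{2\ell+3}$ and $f=z$, for which $wg'=(2\ell+3)c^2-r^2a$. For screened perturbations with any $\ell\ge0$, this gives
\begin{equation}
E=\int\rho r^{2\ell+4}\left\{c^2z'^2+\left[3+\big((2\ell+3)(\gamma-1)-1\big)a\right]z^2\right\}dr .
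\label{Q}
\end{equation}

For $\ell\ge1$ the inertia $K$ also has an exact expression in terms of $v$. We introduce the scalar product $(f,g)_\ell=\int fg\,\rho r^{2\ell}dr$ and two averages, one over smaller and one over larger radii,
\begin{equation}
\mathcal A_{\rm in}u(r)=\frac{2\ell+1}{r^{2\ell+1}}\int_0^rus^{2\ell}ds,\qquad
\mathcal A_{\rm out}u(r)=\frac1{\rho(r)}\int_r^{r_*}(-\rho')u\,ds .
\label{averages}
\end{equation}
Put $\mathcal A=\mathcal A_{\rm out}\mathcal A_{\rm in}$. Exchanging the order of integration shows that
\begin{equation}
(f,\mathcal Ag)_\ell=\frac1{2\ell+1}\int(-\rho')r^{2\ell+1}(\mathcal A_{\rm in}f)(\mathcal A_{\rm in}g)\,dr .
\end{equation}
Thus $\mathcal A$ is symmetric and non-negative. Its kernel is strictly positive and $\mathcal A1=1$, so its norm is one.

Given $\psi$, let $u=r^{1-\ell}p_\psi$, so that $\psi=r^\ell\mathcal A_{\rm in}u/(2\ell+1)$. Such functions $u$ are dense. Equations (\ref{pq}) and (\ref{vz}) turn the functional defining $K$ into $2(v,u)_\ell-(u,u)_\ell+\beta(u,\mathcal Au)_\ell$. Maximizing over $u$, we obtain
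\begin{equation}
K=(v,\mathcal K_\ell v)_\ell,\qquad\mathcal K_\ell=\sum_{i\ge0}\beta^i\mathcal A^i,\qquad
1\le\mathcal K_\ell\le\frac1\alpha,\qquad\mathcal K_\ell1=\frac1\alpha .
\label{K}
\end{equation}
The mode equation becomes $\mathcal S_\ell v=\omega^2\mathcal K_\ell v$, where $\mathcal S_\ell$ is the Sturm-Liouville operator of the form (\ref{P}). Since $(1,v)_\ell=\int X'dr$ is proportional to the multipole moment, $\sigma$ is screened exactly when $(1,v)_\ell=0$.

\medskip
{\it Modes below the plasma frequency}. We now show that $\omega^2>3$ for all but the lowest mode of each order.

For radial modes, $K=\int\rho r^4z^2dr$, and Eq.~(\ref{Q}) is a Sturm-Liouville problem with potential $3+(3\gamma-4)a$. Its lowest eigenvalue, that of the breathing mode, lies between the extreme values of this potential. Therefore
\begin{equation}
\omega_{10}^2=3+(3\gamma-4)\vartheta\quad\text{for some }\vartheta\in(1-\Gamma,1),
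\label{breathing}
\end{equation}
and in particular $\omega_{10}^2>2$. The exponent $4/3$ is singled out here as in the theory of stellar pulsations.

To bound the next radial mode, suppose that $G(r)=\int_0^r\rho as^4z\,ds$ vanishes at the edge, which is one linear condition. Put
\[
D=\int\rho ar^4z^2dr=\int\frac{G'^2}{\rho ar^4}\,dr=-\int Gz'dr .
\]
We apply Eq.~(\ref{gst}) with $w=1/\rho ar^4$ and $g=\rho r^5$. Then $wg'=5/a-r^2/c^2$, so $-(wg')'\ge2r/c^2$ by Eq.~(\ref{signs}). It follows that $D\ge2\int G^2dr/\rho c^2r^4$. The Cauchy-Schwarz inequality applied to $D=-\int Gz'dr$ now gives $\int\rho c^2r^4z'^2dr\ge2D$. By Eq.~(\ref{Q}) and the min-max principle,
\begin{equation}
\omega_{20}^2\ge3+(3\gamma-2)(1-\Gamma)>3 .
\label{gap0}
\end{equation}

For screened perturbations with $\ell\ge1$, we write $dm=dr/\rho r^{2\ell}$ and define the non-negative quantities
\begin{gather}
J=\int X'^2dm=(v,v)_\ell,\qquad A=\int aX'^2dm,\qquad
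\tilde J=\int\frac{q_\chi^2r^2}\rho dr,\qquad\tilde A=\int\frac{aq_\chi^2r^2}\rho dr,\nonumber\\
I_1=\int\frac a{c^2}X^2dm,\qquad I_2=\int\frac{a^2}{c^2}X^2dm,\qquad I_3=\int\frac{a'}rX^2dm .
\end{gather}
Integrating Eq.~(\ref{pq}) against $1/\rho$ and against $a/\rho$ yields
\begin{equation}
\tilde J=J+(2\ell+1)I_1,\qquad\tilde A=A+(2\ell+1)(I_2+I_3).
\label{link}
\end{equation}
All these quantities are controlled by $E$, because Eqs.~(\ref{P}) and (\ref{Q}) give $E\ge3J$ and $E\ge2\tilde J$.

Consider first $\ell=1$. The function $v=1$ is the centre-of-mass (Kohn) mode, with $\omega=1$. Any mode orthogonal to it is screened. For such a mode we derive a first integral, analogous to the one known for dipolar oscillations of stars \cite{takata}. Write $\psi=rf$ and $\chi=rk$, so that $Z=r^4k'$. The first of Eqs.~(\ref{lin}) integrates to $Z=\rho r^4f'+\int_0^r\rho's^3f\,ds$. The other two, with Eqs.~(\ref{equil}) and (\ref{aeq}), give
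\begin{equation}
\omega^2\int_0^r\rho's^3f\,ds=\int_0^r\left[a(s^4k')'-k(s^4a')'\right]ds=aZ-r^4a'k .
\end{equation}
Hence $\omega^2\rho r^4f'=(\omega^2-a)Z+r^4a'k$. If $\hat\sigma$ is a screened test function, with associated function $\hat Z$, the bilinear form of $E$ is therefore
\begin{equation}
E(\sigma,\hat\sigma)=\omega^2\int\hat Zf'dr=\int\left[(\omega^2-a)Z+r^4a'k\right]\frac{\hat Z}{\rho r^4}\,dr .
\end{equation}
We may let $\hat\sigma\to\sigma$. Indeed, the last term is continuous because $a'\le3/r$ and $3k=p_\chi-q_\chi$. By Eq.~(\ref{key}) with $\mu=-4$, that term becomes $\int(r^4a'/\rho)kk'dr=-\frac32(I_1-I_2)$. Thus $\omega^2\tilde J=E+\tilde A+\frac32(I_1-I_2)$, and Eq.~(\ref{Q}) gives
\[
(\omega^2-3)\tilde J\ge5(\gamma-1)\tilde A+\tfrac32(I_1-I_2).
\]
Since $I_1>I_2$, we conclude that
\begin{equation}
\omega_{11}^2>3+5(\gamma-1)(1-\Gamma)\ge3 .
\label{gap1}
\end{equation}
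As $\Gamma\to0$, the middle expression tends to the exact value in Eq.~(\ref{thermal}).

For $\ell\ge2$, let $\sigma$ be any screened test function. We need two lower bounds on $E$ and one upper bound on $K$. The first lower bound follows from Eqs.~(\ref{Q}) and (\ref{link}):
\begin{equation}
E\ge3\tilde J-\tilde A=3J+3(2\ell+1)I_1-A-(2\ell+1)(I_2+I_3).
\label{E1}
\end{equation}
For the second, completing a square gives $\int\rho c^2r^{2\ell}v'^2dr\ge-6\int aXv'dr-9I_2$. Integrating by parts and using Eq.~(\ref{key}) with $\mu=2\ell$, we have
\begin{equation}
-\int aXv'dr=\int X'(aX)'dm=A-\tfrac32(I_1-I_2)+(\ell+2)I_3 .
\end{equation}
Equation (\ref{P}) then implies
\begin{equation}
E\ge3J-9I_1+(2\ell+4)(A+3I_3).
\label{E2}
\end{equation}
We combine Eqs.~(\ref{E1}) and (\ref{E2}) with the weights $\tau=(\ell+4)/(2\ell+4)$ and $1-\tau$, respectively:
\begin{equation}
E\ge3J+3(\ell+1)I_1+(\ell-\tau)A-(2\ell+1)\tau I_2+\left[3\ell-(2\ell+1)\tau\right]I_3 .
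\label{E3}
\end{equation}

To bound $K$, we divide $\chi$ between the two components of the gradient. Let $\chi_1=\chi+(\ell+1)\eta$ and $\chi_2=\chi-\ell\eta$, where $\eta=a\chi/4\ell$. Then $\alpha\chi_1+\beta\chi_2=\chi$, and the polarized form of Eq.~(\ref{pq}) gives, for every $\psi$,
\[
\int\sigma\psi r^2dr=\int\left(\alpha p_{\chi_1}p_\psi+\beta q_{\chi_2}q_\psi\right)r^2dr .
\]
We insert this in Eq.~(\ref{forms}), maximize pointwise over $p_\psi$ and $q_\psi$, and use Eq.~(\ref{pq}) once more:
\begin{equation}
K\le\int\left(\alpha p_{\chi_1}^2+\beta q_{\chi_2}^2\right)\frac{r^2dr}\rho
=J+\frac{\ell+1}{16\ell}\int[(aX)']^2dm+(\ell+1)\int\frac a{c^2}\left(1-\frac a4\right)^2X^2dm .
\end{equation}
Because $0<a<1$, we have $(1-a/4)^2\le1-7a/16$. Equation (\ref{key}) also gives
\[
\int[(aX)']^2dm=\int a^2X'^2dm-\int aX^2\left(\frac{a'}{\rho r^{2\ell}}\right)'dr\le A+(2\ell+4)I_3 .
\]
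Therefore
\begin{equation}
K\le J+(\ell+1)\left(I_1-\frac7{16}I_2\right)+\frac{\ell+1}{16\ell}\left[A+(2\ell+4)I_3\right].
\label{Kup}
\end{equation}
When we subtract three times Eq.~(\ref{Kup}) from Eq.~(\ref{E3}), both $J$ and $I_1$ cancel, leaving
\begin{equation}
E-3K\ge\left(\ell-\frac{11}{16}-\frac1{\ell+2}-\frac3{16\ell}\right)A
+\frac{5\ell^2-9\ell+10}{16(\ell+2)}I_2
+\frac{(\ell-2)(13\ell^2+23\ell+6)}{8\ell(\ell+2)}I_3 .
\end{equation}
For $\ell\ge2$ all three coefficients are non-negative, and the first is at least $\ell-33/32$. By Eqs.~(\ref{signs}) and (\ref{K}), $A\ge(1-\Gamma)J\ge\frac25(1-\Gamma)K$. Since $\frac25(\ell-33/32)\ge(\ell-1)/3$, every screened perturbation satisfies
\begin{equation}
\frac EK\ge3+\frac{(\ell-1)(1-\Gamma)}3,\qquad\text{and hence}\qquad
\omega_{1\ell}^2\ge3+\frac{(\ell-1)(1-\Gamma)}3>3 .
\label{gap2}
\end{equation}

Equations (\ref{gap0}), (\ref{gap1}) and (\ref{gap2}) form our first main result: {\it for all $\gamma\ge1$ and $0<\Gamma<1$, each order $\ell$ has at most one radial eigenfunction with $\omega\le\omega_p$.} Although the local plasma frequency falls to zero across the edge, the self-consistent profile binds no second surface branch below $\omega_p$.

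\medskip
{\it Surface modes}. We turn to the lowest mode of each order $\ell\ge1$. Define
\begin{equation}
\langle f\rangle_\ell=\frac{(1,f)_\ell}{(1,1)_\ell},\qquad
F_\ell(x)=\frac{3\ell+2\ell(\ell-1)x}{2\ell+1}.
\end{equation}
The function $F_\ell$ runs from the Mie value at $x=0$ to the thermal value $\ell$ at $x=1$. Equations (\ref{P}) and (\ref{K}) give a lower bound at once, and the trial function $v=1$ gives an upper bound:
\begin{equation}
F_\ell(1-\Gamma)\le\omega_{0\ell}^2\le\Omega_\ell^2\equiv F_\ell(\langle a\rangle_\ell),\qquad
\langle a\rangle_\ell=(2\ell-1)\frac{\int\rho^\gamma r^{2\ell-2}dr}{\int\rho r^{2\ell}dr}.
\label{bounds}
\end{equation}
The last expression follows from $(\rho^\gamma)'=-ra\rho$. We do not regard these two bounds as new: the lower one is Li's argument applied to a polytrope, and the upper one is the usual sum-rule estimate \cite{lipparini}. The exact form of $K$ allows us to go further.

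Replacing $v$ by $|v|$ leaves $E$ unchanged. It strictly increases $K$ unless $v$ has one sign, because $\mathcal A$ has a strictly positive kernel. The lowest eigenvalue is thus simple, and we may take its eigenfunction $v\ge0$.

We claim that $v$ is also non-increasing. Let $\mathcal C$ be the closed cone of non-negative, non-increasing functions of finite norm. The averages (\ref{averages}) can be written as
\begin{equation}
\mathcal A_{\rm in}u(r)=\int_0^1u\big(rt^{1/(2\ell+1)}\big)dt,\qquad
\mathcal A_{\rm out}u(r)=\int_0^1u\big(\rho^{-1}(t\rho(r))\big)dt ,
\label{averages2}
\end{equation}
where $\rho^{-1}$ is the inverse function. Both preserve monotonicity, so $\mathcal K_\ell$ maps $\mathcal C$ into itself.

The same holds for $\mathcal S_\ell^{-1}$. Let $h\in\mathcal C$ and $f=\mathcal S_\ell^{-1}h$, which is non-negative by the maximum principle. Testing the equation for $f$ against functions that are constant near both ends shows that $y=\rho c^2r^{2\ell}f'$ vanishes at $0$ and at $r_*$, and that
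\begin{equation}
y'=\rho r^{2\ell}\left\{[3+2(\ell-1)a]f-h\right\}.
\end{equation}
Suppose $y>0$ on some maximal interval. There $f$ increases, so the expression in braces is non-decreasing, and $y'$ can change sign only from negative to positive. Since $y$ vanishes at both ends of the interval, it cannot be positive inside. Hence $f\in\mathcal C$.

The operator $\mathcal S_\ell^{-1}\mathcal K_\ell$ is compact, positive and self-adjoint for the scalar product defined by $K$. Its iterates on the constant function, once normalized, converge to $v$, and so $v\in\mathcal C$. The mode equation prevents $v$ from vanishing on an interval, so $v>0$. It follows that $\sigma=-r^{\ell-1}(\rho v)'>0$: the surface mode has no radial node.

We can now compare neighbouring orders. Let $\ell\ge2$, and let $v$ be the lowest mode of order $\ell+1$. In Eq.~(\ref{averages2}), $\mathcal A_{\rm out}$ does not depend on $\ell$, while $\mathcal A_{\rm in}u$ does not increase with $\ell$ for $u\in\mathcal C$. Since $\beta$ decreases with $\ell$, the series (\ref{K}) gives $\mathcal K_{\ell+1}v\le\mathcal K_\ell v$ pointwise. We test the equation for $v$ against $v/r^2$, which is admissible because $v$ is smooth at the origin and $\ell\ge2$. With $E_\ell[v]$ denoting the form (\ref{P}), the result is
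\begin{equation}
E_\ell[v]+2\int\rho r^{2\ell}\left(av^2-\frac{c^2vv'}r\right)dr
=\omega_{0,\ell+1}^2(v,\mathcal K_{\ell+1}v)_\ell\le\omega_{0,\ell+1}^2(v,\mathcal K_\ell v)_\ell .
\end{equation}
The integral is strictly positive, so $v$ is a trial function of order $\ell$ with Rayleigh quotient below $\omega_{0,\ell+1}^2$. For the remaining step, Eq.~(\ref{bounds}) gives $\omega_{01}^2=1$ and $6/5<\omega_{02}^2<2$. We have obtained our second main result,
\begin{equation}
1=\omega_{01}<\omega_{02}<\omega_{03}<\cdots
\label{order}
\end{equation}
All radial modes have $\omega^2>2$, and all nonradial overtones have $\omega^2>3$. Therefore {\it the second level of the full spectrum is the quadrupole, with multiplicity exactly five, for all $\gamma\ge1$ and $0<\Gamma<1$.}

The spectrum below $\omega_p$ is now classified. It consists of the breathing mode if $\gamma<4/3$, and of the surface modes with $1\le\ell\le\ell_{\max}$. Equation (\ref{bounds}) shows that $3\le\ell_{\max}<\infty$.

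The gap (\ref{gap2}) also controls the error of the sum rule. For $\ell\ge2$, write $v=x+v_\perp$, with $x$ constant and $v_\perp$ screened. By Eq.~(\ref{K}) the inertia splits as $K=K_0+K_\perp$, where $K_0=x^2(1,1)_\ell/\alpha$ and $K_\perp\ge(v_\perp,v_\perp)_\ell$. The cross term in Eq.~(\ref{P}) is $4(\ell-1)x\,(a-\langle a\rangle_\ell,v_\perp)_\ell$. The Cauchy-Schwarz inequality and Eq.~(\ref{gap2}) then give
\begin{equation}
E\ge\Omega_\ell^2K_0-2\delta\sqrt{K_0K_\perp}+3K_\perp,\qquad
\delta^2=4\alpha(\ell-1)^2\left(\langle a^2\rangle_\ell-\langle a\rangle_\ell^2\right).
\end{equation}
The right-hand side is at least $\lambda K$ if $\lambda\le\min(\Omega_\ell^2,3)$ and $(\Omega_\ell^2-\lambda)(3-\lambda)\ge\delta^2$. Whenever $\Omega_\ell^2<3$, we thus obtain an enclosure of Temple's type \cite{temple},
\begin{equation}
0\le\Omega_\ell^2-\omega_{0\ell}^2\le\frac{4\ell(\ell-1)^2}{2\ell+1}\,
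\frac{\langle a^2\rangle_\ell-\langle a\rangle_\ell^2}{3-\Omega_\ell^2}.
\label{temple}
\end{equation}
The condition $\Omega_\ell^2<3$ always holds for $\ell=2$ and $3$. Both $\Omega_\ell$ and the error bound are determined by the equilibrium profile alone. For small clouds the error is $O(\Gamma^2)$, because $a$ varies by less than $\Gamma$.

\medskip
{\it Thermal shifts in large traps}. Let $R$ be the radius of a uniform ball holding the same number of atoms, $R^3=3\int\rho r^2dr$. As $\Gamma\to1$, the solution of Eq.~(\ref{equil}) tends to $1$ on bounded intervals, so $R\to\infty$. We keep $\gamma$, $\ell$ and $j$ fixed.

For $r\ge R$ we have $ra\ge r-R^3/r^2\ge r-R$. Since $c^2\le\gamma$, Eq.~(\ref{equil}) gives $\rho\le e^{-(r-R)^2/2\gamma}$ there. The definition of $R$ then implies
\begin{equation}
\int_0^R(1-\rho)r^2dr=\int_R^{r_*}\rho r^2dr=O(R^2).
\label{deficit}
\end{equation}
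Using $1-\rho^\gamma\le\gamma(1-\rho)$, we see that for $\mu\ge2$ both $\int\rho r^\mu dr$ and $\int\rho^\gamma r^\mu dr$ equal $R^{\mu+1}/(\mu+1)+O(R^\mu)$. For $\ell\ge2$, Eq.~(\ref{bounds}) therefore gives
\begin{equation}
\langle a\rangle_\ell=\frac{2\ell+1}{R^2}+O(R^{-3}).
\end{equation}
Equation (\ref{deficit}) also shows that $a(R)=O(1/R)$. For $r\le R$ we have $a\le a(R)$, so this region contributes at most $a(R)\langle a\rangle_\ell=O(R^{-3})$ to $\langle a^2\rangle_\ell$. For $r>R$ we have $a\le a(R)+3(r-R)/R$, because $a'\le3/r$, and the Gaussian tail makes this contribution $O(R^{-3})$ as well. Inserting these estimates in Eq.~(\ref{temple}), we find
\begin{equation}
\omega_{0\ell}^2=\frac{3\ell}{2\ell+1}+\frac{2\ell(\ell-1)}{R^2}+O(R^{-3}).
\label{large}
\end{equation}
For an isothermal cloud, the shift of $\omega^2$ in physical units is $2\ell(\ell-1)k_BT/MR^2$.

Pressure shifts have been obtained before by formal perturbation theory \cite{dubin96}, and the ``retardation'' of Ref.~\cite{TM} was computed for a sharp boundary. Equation (\ref{large}) holds for the self-consistent profile, with a proved remainder, and shows that no term of order $1/R$ occurs. The limit is not uniform in $\ell$. By Eq.~(\ref{bounds}), the surface branch of any cloud with $\Gamma<1$ is unbounded, whereas the Mie frequencies stay below $\omega_p/\sqrt2$.

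Finally, we check that the threshold $\omega_p$ cannot be raised. Take trial potentials $\chi=\chi_0(r/R)$, with $\chi_0$ in a fixed $(j+1)$-dimensional space of smooth functions compactly supported in $(0,1/2)$. By Eq.~(\ref{deficit}) and the monotonicity of $\rho$, we have $\rho\ge1/2$ on their support for large $R$. The pressure part of $E$ is then $O(R^{-2})\int\sigma\chi r^2dr$, while $K\ge\int\sigma\chi r^2dr$. The min-max principle, with Eqs.~(\ref{gap1}) and (\ref{gap2}), gives
\begin{equation}
3<\omega_{j\ell}^2\le3+O(R^{-2})\qquad(j\ge1,\ \ell\ge1).
\end{equation}

\medskip
{\it Conclusions}. We have determined the arrangement of the low-frequency spectrum of a polytropic MOT at every coupling. Below the plasma frequency there is a single, strictly ordered branch of nodeless surface modes, accompanied by the breathing mode when $\gamma<4/3$. The surface frequencies follow from the density profile with an explicit error bound, which vanishes in both regimes treated in Ref.~\cite{TM}.

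A uniform friction rate $\nu$ leaves the eigenfunctions unchanged, and replaces each frequency by the roots of $s^2+\nu s+\omega_{j\ell}^2=0$. Our results therefore also order the relaxation rates $\omega_{j\ell}^2/\nu$ of an overdamped cloud. For $\gamma=1$, they identify the second spectral gap of Ref.~\cite{li} in three dimensions with the quadrupole eigenvalue. The analysis is restricted to the isotropic fluid model (\ref{fluid}). We have not proved that each surface frequency varies monotonically with the number of atoms, and anisotropic traps remain to be treated.

\end{document}
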